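\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\begin{document}

\title{\Large\textbf{Revealed Preference under Arbitrary Axioms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Revealed preference tests have been found for one family of axioms at a time. We show that the separating property, which Quah and Tang use to test convexity, tests every collection of universal axioms once it is applied to portfolios of alternatives. A violation is a money pump that runs on a finite inventory. One object suffices exactly for the theories whose utility functions are closed under minima. For strict data that span several contexts the classification is complete: a theory admits a bound on the inventory if and only if it has this closure property up to ties, and unless it or its reverse has the property, testing it is NP-complete. We also show that commuting invariance axioms can be added to convexity without enlarging the inventory. Data have an invariant convex rationalization as soon as their orbit has a convex one. Applications include a polynomial-time test of cautious expected utility and a finite test of convexity with constant absolute risk aversion.
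\end{abstract}

\section{Introduction}

Convexity is seldom the only thing that an economic model asks of a preference. Variational preferences add invariance to sure payments, cautious expected utility adds a one-sided form of independence, and betweenness adds convexity of the reversed preference. Other models impose stationarity or separability. To test any of them, one must decide whether the comparisons found in the data extend to a complete preference that obeys all of the model's axioms at once.

Answers exist for particular families of axioms. Rationality alone is tested by the absence of cycles (Richter, 1966; Suzumura, 1976). Quah and Tang (2026) test convexity by a \emph{separating property} (SP): every finite menu must contain a candidate for its worst element. Caradonna and Chambers (2024) test invariance axioms by a different method. Three questions remain. Is there one explicit condition that covers every combination of axioms? Which theories have a test as simple as the test of convexity? And does that test survive when convexity is combined with invariance? This paper answers all three.

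We take an \emph{axiom} to be a finite list of weak or strict comparisons, at least one of which must hold, and a \emph{theory} to be any set of axioms. Every universal requirement on a preference has this form, and so does every observation. Consider a dealer who holds a portfolio of alternatives. Each axiom gives her a list of swaps, at least one of which the decision maker (DM) will accept, although she does not know which. She has a \emph{money pump} if she can keep her portfolio inside a finite menu while collecting fees forever. Theorem \ref{t:main} states that data are consistent with a theory if and only if there is no such pump, which is the case if and only if SP holds on every finite menu of portfolios. The domain, the data and the theory are arbitrary. With $n$ alternatives the dealer never needs more than $n^2$ objects, and this order is sharp.

Theorem \ref{t:main} is a normal form and does not by itself make testing easy. Its use is that it grades theories by the inventory needed to refute them, and each fixed grade can be checked in polynomial time (Theorem \ref{t:alg}). Our next results locate theories on this scale. A single object suffices exactly when the utility functions allowed by the theory are closed under pointwise minima, as quasi-concave functions are (Theorem \ref{t:one}). Suppose next that the theory holds in each of many contexts and that the data are strict comparisons within and across contexts. Then either one object suffices or no finite number does (Theorem \ref{t:zeroone}). Moreover, if one object suffices neither for the theory nor for its reverse, testing is NP-complete (Theorem \ref{t:np}). In this setting, therefore, unless P$\,=\,$NP, every theory that can be tested efficiently can be tested by the separating property on single alternatives or by its mirror image.

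Invariance axioms are not closed under minima, so one might expect them to destroy the simplicity of the convexity test. Theorem \ref{t:inv} shows that they do not when the transformations commute, as they do for homotheticity, quasilinearity, constant absolute risk aversion (CARA), constant relative risk aversion and invariance to background risk. One closes the data under the transformations and applies the test of Quah and Tang unchanged. When the family contains a numeraire and the strict comparisons have a margin in it, the completion can be given a continuous quasi-concave utility function, even with infinitely many observations (Theorem \ref{t:util}).

Section \ref{s:app} applies these ideas to choice under risk. We obtain exact finite tests of cautious expected utility and of convex CARA preferences. In contrast, every model between weighted utility and betweenness is NP-hard to test.

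Section \ref{s:prelim} sets up the notation, Section \ref{s:main} gives the general test, Section \ref{s:class} the classification, and Section \ref{s:inv} the results on invariance. Appendix 1 proves a general extension theorem, and Appendix 2 contains the remaining proofs.

\subsection{Related Literature}

Our starting point is Quah and Tang (2026), who extend Scapparone (1999); see also Demuynck (2009). Caradonna and Chambers (2024) characterize invariant rationalizability, by acyclicity of the orbit when the transformations commute and by a form of resolution in general. Theorem \ref{t:main} covers both settings and their combination. Theorem A in Appendix 1 contains the commutative result of Caradonna and Chambers as the case in which each axiom is one comparison.

Chambers, Echenique and Shmaya (2014, 2017) show that broad classes of theories have universal, effectively enumerable axiomatizations of their empirical content. We give one explicit condition. De Clippel and Rozen (2021) study disjunctive restrictions on a preference over a finite set. They give an elimination procedure for restrictions on lower contour sets and prove hardness for some other restrictions. Section \ref{s:class} carries that line to a classification of arbitrary theories. Sums of alternatives appear in the cancellation conditions of Scott (1964), and money pumps are used to measure irrationality by Echenique, Lee and Shum (2011). Tests of other models of risk and ambiguity are given by Chambers, Echenique and Saito (2016) and Polisson, Quah and Renou (2020).

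Several of our tools come from outside economics. For finite theories, Theorem \ref{t:main} is an ordinal relative of the tropical Nullstellensatz and Positivstellensatz (Grigoriev and Podolskii, 2018; Akian, B\'ereau and Gaubert, 2023), with portfolios in the role of monomials. The equivalence of (i) and (ii) in Theorem \ref{t:one} is due, on finite sets, to Bodirsky, Chen and Wrona (2014). Algorithms I and II adapt standard procedures for constraints closed under minima (Jeavons and Cooper, 1995; Bodirsky and K\'ara, 2010). The hardness part of Theorem \ref{t:np} rests on the dichotomy theorem of Bodirsky and K\'ara, and the use of large girth in Theorem \ref{t:zeroone} follows a practice of Feder and Vardi (1998). The proof of Theorem A interleaves two strategies, a device from the theory of energy and bounding games (Chatterjee et al., 2010; Jurdzi\'nski, Lazi\'c and Schmitz, 2015). It is also akin to Lorenzen's method for ordering abelian groups (see Coquand, Lombardi and Neuwirth, 2019).

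\section{Preliminaries}\label{s:prelim}

Let $X$ be a nonempty set of alternatives. A \emph{preference} is a complete and transitive relation on $X$. A \emph{comparison} is a formal statement $[a\succsim b]$ (weak) or $[a\succ b]$ (strict), with \emph{head} $a$ and \emph{target} $b$. An \emph{axiom} is a finite nonempty set of comparisons, and a preference satisfies it if at least one of them is true. An axiom is \emph{single-headed} if all its comparisons have the same head. A \emph{theory} $\T$ is a set of axioms. A \emph{model} of $\T$ is a preference that satisfies all of them, and $\T$ is \emph{consistent} if it has a model. A real function satisfies an axiom if the ranking it represents does.

Data are given by an \emph{order pair} $p=(R,P)$ of binary relations, with $R$ reflexive. We identify $p$ with the theory whose axioms are the single comparisons $[x\succsim y]$ for $xRy$ and $[x\succ y]$ for $xPy$. A \emph{completion} of $p$ is a model of $p$, and a \emph{$\T$-completion} is a model of $\T\cup p$.

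The negation of a comparison is a comparison. Hence any collection of Boolean conditions, each involving finitely many comparisons, can be written as a theory. Continuity and solvability are not conditions of this kind.

\noindent\textbf{Example 1.} On a convex set, \emph{convexity} consists of the single-headed axioms $\{[z\succsim x],[z\succsim y]\}$ for $z$ on the segment from $x$ to $y$. \emph{Betweenness} adds the axioms $\{[x\succsim z],[y\succsim z]\}$. \emph{Invariance} under a map $\omega$, meaning $x\succsim y\Leftrightarrow\omega x\succsim\omega y$, consists of the axioms $\{[y\succ x],[\omega x\succsim\omega y]\}$ and $\{[x\succsim y],[\omega y\succ\omega x]\}$. Separability, the sure-thing principle and negative certainty independence are written in the same way. \qed

We use two elementary facts. First, a function that represents a preference on a finite set extends to one that represents it on any larger finite set. Second, a theory is consistent whenever each finite part of it is. Indeed, the preferences form a compact subset of $\{0,1\}^{X\times X}$, and each axiom cuts out a closed set. We refer to this fact as \emph{compactness}.

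For later use we record the result of Quah and Tang (2026, Theorem 1). For convex $X$, let $\Pi_R(A)$ be the smallest convex set that contains $A$ and contains $x$ whenever $xRy$ for one of its members $y$. Then $p$ has a convex completion if and only if
\begin{equation}\label{e:qt}
\text{every finite nonempty }A\subseteq X\text{ contains an }x\text{ with }xPy\text{ for no }y\in\Pi_R(A).
\end{equation}

\section{Completion under Arbitrary Axioms}\label{s:main}

\subsection{Main Result}

\noindent\textbf{Example 2.} Let $z=\frac12x+\frac12y$. Suppose that the DM dislikes mixing, so that she satisfies $\{[x\succsim z],[y\succsim z]\}$, and that the data are $zPx$ and $zPy$. There is no cycle. Yet a dealer who holds one $x$ and one $y$ can offer either of them in return for $z$, and the DM will take one. The dealer then returns $z$ in exchange for that object and a fee, and starts again. She needs two objects, because she cannot predict which one the DM will take. \qed

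A \emph{portfolio} is a function $m:X\to\{0,1,2,\dots\}$ with finite nonempty support. Its \emph{size} is $\sum_a m(a)$. We identify an alternative with a portfolio of size one. A \emph{menu} is a nonempty set of portfolios of equal size.

An axiom is \emph{available} at $m$ if $m(a)\ge1$ for each of its heads $a$. A comparison with head $a$ and target $b$ then has the \emph{outcome} $m-a+b$, which is called weak or strict according to the comparison. An axiom is \emph{confined to $A$ at $m$} if it is available at $m$ and all its outcomes lie in the menu $A$.

\begin{definition}
A theory satisfies SP on a finite menu $A$ if there is a nonempty $L\subseteq A$ such that, for every $m\in L$, each of its axioms that is confined to $A$ at $m$ has a weak outcome in $L$. It satisfies $k$-SP if it satisfies SP on every finite menu of portfolios of size $k$.
\end{definition}

As in (\ref{e:qt}), the set $L$ collects candidates for the worst element of $A$. The dual notion is the following.

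\begin{definition}
A pump for a theory is a triple $(A,\gamma,r)$, where $A$ is a finite menu, $\gamma_m$ is an axiom of the theory that is confined to $A$ at $m$ for each $m\in A$, and $r:A\to\R$ satisfies $r(m')<r(m)$ for every weak outcome $m'$ of $\gamma_m$ at $m$.
\end{definition}

A dealer who offers $\gamma_m$ whenever she holds $m$ never leaves $A$. Since $r$ falls at each weak swap, she makes a strict swap, and can charge for it, at least once in every $|A|$ rounds.

\begin{lemma}\label{l:pump}
SP fails on a finite menu $A$ if and only if there is a pump with menu $A$.
\end{lemma}

\begin{proof}
Start with $L=A$. Delete a portfolio $m$ from $L$ whenever some axiom is confined to $A$ at $m$ and has no weak outcome in the current $L$. If the final set, denoted $L(A)$, is nonempty, it witnesses SP. If it is empty, let $r(m)$ be the time at which $m$ was deleted and $\gamma_m$ the axiom responsible. This is a pump. Finally, a pump and a witness $L$ cannot coexist, because at an $r$-minimal $m\in L$ the axiom $\gamma_m$ has no weak outcome in $L$.
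\end{proof}

For a set $Y$ of $n\geq1$ alternatives, write $m(S)=\sum_{a\in S}m(a)$, and let $A_Y$ be the menu of portfolios supported in $Y$ such that
\[
m(Y)=n^2\quad\text{and}\quad m(S)\ge|S|^2\ \text{ for all }S\subseteq Y .
\]

\begin{theorem}\label{t:main}
For any theory $\T$ and any order pair $p$, the following are equivalent.

\emph{(i)} $p$ has a $\T$-completion.

\emph{(ii)} $\T\cup p$ satisfies $k$-SP for every $k$.

\emph{(iii)} There is no pump for $\T\cup p$.

\noindent If $\T\cup p$ involves only the $n$ alternatives in $Y$, these statements hold if and only if $\T\cup p$ satisfies SP on the single menu $A_Y$. For every $n$, some inconsistent theory on $n$ alternatives has no pump of size less than $n^2/e^2-n$.
\end{theorem}

The dealer's strategy on $A_Y$ is simple. She ranks the alternatives by their scarcity in her own stock and offers an axiom that this ranking violates. Every weak swap then moves an object from an abundant alternative to a scarce one, so weak swaps cannot continue indefinitely. The details are in Appendix 2.

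\subsection{Algorithm for Checking SP}

\noindent\textbf{Algorithm I.} Given a theory and a finite menu $A$, put $A^0=A$. At round $j=0,1,\dots$, compute $L(A^j)$ as in the proof of Lemma \ref{l:pump}. If it is empty, reject. Otherwise put $A^{j+1}=A^j\setminus L(A^j)$, and accept if this set is empty. \qed

Say that $V:A\to\R$ \emph{respects} an axiom at $m$ if $V(m)\ge V(m')$ for one of its weak outcomes $m'$, or $V(m)>V(m')$ for one of its strict outcomes.

\begin{theorem}\label{t:alg}
For any theory and any finite menu $A$, the following are equivalent.

\emph{(i)} SP holds on every submenu of $A$.

\emph{(ii)} Algorithm I accepts.

\emph{(iii)} Some $V:A\to\R$ respects, at each $m\in A$, every axiom confined to $A$ at $m$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{l:pump} shows that (i) implies (ii). Given (ii), put $V=j$ on $L(A^j)$, and consider an axiom confined to $A$ at $m\in L(A^j)$. If one of its outcomes lies outside $A^j$, that outcome has a smaller value than $m$. If not, the axiom has a weak outcome in $L(A^j)$. So (iii) holds. Given (iii), the minimizers of $V$ on a submenu witness SP there.
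\end{proof}

On $n$ alternatives there are at most $n^k$ portfolios of size $k$. So for a listed theory on a finite domain, $k$-SP can be checked in polynomial time for each fixed $k$.

\begin{corollary}\label{c:single}
A theory of single-headed axioms is consistent if and only if it satisfies $1$-SP.
\end{corollary}

\begin{proof}
Necessity is part of Theorem \ref{t:main}. For sufficiency, apply Theorem \ref{t:alg} to the alternatives involved in a finite part of the theory. The function $V$ satisfies that part, and compactness finishes the proof.
\end{proof}

\noindent\textbf{Remark 1.} For $\T=\emptyset$, Corollary \ref{c:single} is Suzumura's theorem. For convexity, it shows that $1$-SP is another form of (\ref{e:qt}).

\section{Which Theories Have a Simple Test?}\label{s:class}

Throughout this section $\T$ is consistent. To make the answers independent of how $\T$ is written, let $\T^*$ be the set of all axioms that hold in every model of $\T$. For finite nonempty $Y\subseteq X$, let $\U(Y)\subseteq\R^Y$ be the set of functions that represent the restriction to $Y$ of some model. Call $\T$ \emph{min-stable} if each $\U(Y)$ is closed under pointwise minima.

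\subsection{Single-Object Tests}

\begin{theorem}\label{t:one}
The following are equivalent.

\emph{(i)} $\T$ is min-stable.

\emph{(ii)} $\T$ has the same models as a theory of single-headed axioms.

\emph{(iii)} Every order pair $p$ for which $\T^*\cup p$ satisfies $1$-SP has a $\T$-completion.
\end{theorem}

Thus the only feature of convexity on which its test depends is that the minimum of two quasi-concave functions is quasi-concave.

\subsection{Data from Several Contexts}

An axiom is often imposed only within a \emph{context}. For instance, a preference may be required to be convex in the lottery for each fixed delivery date, while the data also compare lotteries delivered at different dates. Let $\T^\infty$ be the theory on $X\times\N$ that imposes a copy of $\T^*$ on each $X\times\{i\}$. A \emph{strict data set} is a finite set $P$ of strict comparisons on $X\times\N$.

Strict data cannot detect how ties are resolved, so the relevant object is the closure $K(Y)$ of $\U(Y)$ in $\R^Y$. Call $\T$ \emph{nearly min-stable} if each $K(Y)$ is closed under pointwise minima.

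\begin{theorem}\label{t:zeroone}
The following are equivalent.

\emph{(i)} $\T$ is nearly min-stable.

\emph{(ii)} Every strict data set $P$ for which $\T^\infty\cup P$ satisfies $1$-SP has a $\T^\infty$-completion.

\emph{(iii)} For some $k$, every strict data set $P$ for which $\T^\infty\cup P$ satisfies $k$-SP has a $\T^\infty$-completion.
\end{theorem}

The theorem relies on no complexity assumption, but it concerns only money pumps. The next one concerns all tests. The \emph{reverse} of $\T$ is obtained by exchanging head and target in every comparison. For finite $Y$, let $\textsc{Test}(Y)$ be the problem of deciding whether a given strict data set on $Y\times\N$ has a $\T^\infty$-completion.

\begin{theorem}\label{t:np}
If $\T$ or its reverse is nearly min-stable, then Algorithm I, run on single alternatives for that theory, solves $\textsc{Test}(Y)$ in polynomial time for every finite $Y$. Otherwise $\textsc{Test}(Y)$ is NP-complete for some finite $Y$.
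\end{theorem}

\noindent\textbf{Example 3.} Convexity and strict convexity are min-stable. Aversion to mixing is the reverse of a min-stable theory. Betweenness falls on the hard side. On $Y=(x,\frac12x+\frac12y,y)$ with $x\neq y$, it allows the utility vectors $(0,1,2)$ and $(2,1,0)$, but neither their minimum nor their maximum lies in $K(Y)$. \qed

\noindent\textbf{Remark 2.} Contexts matter for the last two theorems. In a single context, a theory on the hard side may have an easy test because of special structure. Expected utility is one example, and the next section exploits structure of this kind.

\section{Convex Completion with Invariance}\label{s:inv}

Now let $X$ be a convex subset of a real vector space. Let $\M$ be a family of affine maps from $X$ to $X$ that contains the identity, is closed under composition, and is commutative. A preference is \emph{$\M$-invariant} if it is invariant under each $\omega\in\M$. Examples of such families are the scalings of bundles, the additions of a sure amount to acts, the shifts of prizes, the scalings of prizes, and the convolutions of lotteries with a background risk.

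The \emph{orbit} of $p$ is the order pair $p_\M=(R_\M,P_\M)$, where
\[
R_\M=\{(\omega x,\omega y):xRy,\ \omega\in\M\},\qquad P_\M=\{(\omega x,\omega y):xPy,\ \omega\in\M\}.
\]

\noindent\textbf{Example 4.} Let $\M$ consist of the translations of $\R^2$ along $(1,1)$, and let the data be $(2,0)P(1,1)$ and $(10,12)P(11,11)$. The utility $\max(x_1,x_2)$ gives an invariant completion. Ranking the segment from $(2,0)$ to $(10,12)$ above everything else gives a convex one. No completion has both properties, because the orbit ranks both $(2,0)$ and $(0,2)$ above their midpoint. So the two properties cannot be tested separately. \qed

\begin{theorem}\label{t:inv}
For any order pair $p$, the following are equivalent.

\emph{(i)} $p$ has a completion that is convex and $\M$-invariant.

\emph{(ii)} $p_\M$ has a convex completion.

\emph{(iii)} $p_\M$ satisfies \emph{(\ref{e:qt})}.
\end{theorem}

\begin{proof}
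An invariant completion of $p$ is a completion of $p_\M$, so (i) implies (ii). Statements (ii) and (iii) are equivalent by the theorem of Quah and Tang. Affine maps send convexity axioms to convexity axioms. Hence, under (ii), convexity together with $p_\M$ is a consistent single-headed theory that is closed under $\M$. Theorem A in Appendix 1 gives it an invariant model.
\end{proof}

\noindent\textbf{Remark 3.} If the maps are injective, the same proof shows that (i) and (ii) remain equivalent with strict convexity in place of convexity.

\noindent\textbf{Remark 4.} Commutativity cannot be dropped. We adapt Example 1 of Caradonna and Chambers (2024). Let $X$ be the simple lotteries over the strings $wx$ and $wy$, where $w$ is a word in the letters $a,b,c,d$, and let $\M$ act by prefixing words. Take the data $ax\succ by$, $bx\succ ay$, $cy\succ dx$ and $dy\succ cx$. In the orbit no string is both a head and a target, so an expected utility preference completes it. But an invariant completion with $y\succsim x$ would have $ax\succ by\succsim bx\succ ay\succsim ax$, and $x\succsim y$ fails in the same way.

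A convex completion need not have a utility representation. Invariance supplies one when $\M$ contains a unit of measurement.

\begin{definition}
A numeraire for $p$ is a family $(\nu_t)_{t\ge0}$ in $\M$, with $\nu_0$ the identity and $\nu_s\nu_t=\nu_{s+t}$, such that for all $x,y\in X$: \emph{(a)} $\nu_tx\,P\,x$ for all $t>0$; \emph{(b)} $\nu_tx\,R\,y$ for some $t$; and \emph{(c)} if $xPy$, then $x\,R\,\nu_ty$ for some $t>0$.
\end{definition}

\begin{theorem}\label{t:util}
Suppose that $p$ has a numeraire. Then the statements of Theorem \ref{t:inv} hold if and only if some completion of $p$ is represented by a quasi-concave $u:X\to\R$ such that
\[
u(\omega x)=u(x)+\chi(\omega)\quad\text{for all }x\in X,\ \omega\in\M,
\]
where $\chi:\M\to\R$ satisfies $\chi(\nu_t)=t$. Any such $u$ satisfies
\[
|u(x)-u(y)|\le\inf\{t:\nu_tx\,R\,y\text{ and }\nu_ty\,R\,x\}.
\]
\end{theorem}

\noindent\textbf{Example 5.} Let $X$ be the lotteries on $\R$ with bounded support, let $\M$ be the convolutions with members of $X$, and let $\nu_t$ add the sure amount $t$. Let $R$ contain first-order stochastic dominance and any number of observed weak comparisons, and let $P=\{(\nu_tF,F):F\in X,\ t>0\}$. By Theorem \ref{t:util}, the orbit satisfies (\ref{e:qt}) exactly when the data are rationalized by a quasi-concave monotone additive statistic, in the sense of Mu et al.\ (2024). This utility is $1$-Lipschitz in the uniform distance between quantile functions. \qed

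\section{Applications}\label{s:app}

Let $X$ be the finitely supported lotteries on $\R$. Consider observations $F^t\succ G^t$, $t=1,\dots,T$, with rational probabilities. Write $F+c$ for the lottery $F$ shifted by $c$. For an increasing homeomorphism $v$ of $\R$, define two certainty equivalents:
\[
e_v(F)=v^{-1}(E_Fv),\qquad s_v(F)=\text{the number }c\text{ such that }E_{F-c}\,v=0 .
\]
The two models tested below are represented by lower envelopes of such functions. They are closed under minima once utility is measured in money, and this again yields a greedy test.

Let $\phi$ stand for $e$ or $s$. Observation $t$ is \emph{supported} at $c\in\R^T$ if, for some $v$,
\[
\phi_v(F^{i})\ge c_{i}\ \text{ for all }i,\qquad\text{and}\qquad\phi_v(G^t)<c_t .
\]
These conditions are linear inequalities in the values of $v$ at finitely many points, so one linear program decides whether they can be met.

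\noindent\textbf{Algorithm II.} Given a finite grid in $\R$, start with every $c_t$ at its lowest point. While some $t$ is not supported at $c$, move $c_t$ to the next grid point, and reject if there is none. Accept when every observation is supported. \qed

\subsection{Cautious Expected Utility}

A \emph{cautious expected utility} (Cerreia-Vioglio, Dillenberger and Ortoleva, 2015) has the form $U(F)=\inf_{v\in\mathcal W}v^{-1}(E_Fv)$, where $\mathcal W$ is a nonempty set of continuous, strictly increasing functions. Such a preference is convex, so (\ref{e:qt}) is necessary. To obtain an exact test, take $\phi=e$. Let the grid consist of the prizes in the data together with $T$ points between each two consecutive prizes.

\begin{theorem}\label{t:ceu}
The following are equivalent, and can be decided in polynomial time.

\emph{(i)} The data are rationalized by a cautious expected utility.

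\emph{(ii)} Algorithm II accepts.

\emph{(iii)} The data are rationalized by $\min_{t\le T}e_{v_t}$ for some $v_1,\dots,v_T$.
\end{theorem}

\subsection{Convexity with Constant Absolute Risk Aversion}

A preference is \emph{CARA} if it is invariant under the family $\M$ of shifts. Suppose that the prizes in the data are integers in $[0,W]$. Let $p$ consist of the data and strict first-order stochastic dominance. Take $\phi=s$ and the grid $\{0,\frac1T,\frac2T,\dots,W\}$.

\begin{theorem}\label{t:cara}
The following are equivalent.

\emph{(i)} $p$ has a convex CARA completion.

\emph{(ii)} $p_\M$ satisfies \emph{(\ref{e:qt})}.

\emph{(iii)} Algorithm II accepts.

\emph{(iv)} The data are rationalized by $\min_{t\le T}s_{v_t}$ for some $v_1,\dots,v_T$.
\end{theorem}

Although the orbit is infinite, the test ends after at most $T^2W$ moves.

\subsection{Betweenness}

Adding the reverse of convexity has a very different effect, even in a single context. A \emph{weighted utility} (Chew, 1983) on lotteries over a finite set of prizes has the form $E_F(wv)/E_F(w)$ with $w>0$. It belongs to the betweenness class of Dekel (1986). In the next statement, the prizes are unordered and their set is part of the input.

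\begin{proposition}\label{p:betw}
Consider any class of preferences over lotteries that contains all weighted utility preferences and whose members satisfy betweenness. Deciding whether finitely many strict comparisons have a completion in this class is NP-hard.
\end{proposition}

\section*{Appendix 1: Commuting Transformations and Single-Headed Theories}

Here $X$ is any nonempty set, and $\M$ is any commutative family of maps from $X$ to $X$ that contains the identity and is closed under composition. A map acts on an axiom by acting on every alternative in it.

\begin{theoremA}
Every consistent theory of single-headed axioms that is closed under $\M$ has an $\M$-invariant model.
\end{theoremA}

\begin{lemma}\label{l:inter}
Let $\C$ be such a theory and let $x,y\in X$. At least one of the theories
\[
\C\cup\{[\omega x\succsim\omega y]:\omega\in\M\},\qquad\C\cup\{[\omega y\succ\omega x]:\omega\in\M\},
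\]
in which each added comparison is a separate axiom, is consistent.
\end{lemma}

\begin{proof}
We use the following observation. Let $(A,\gamma,r)$ be a pump of size one, let $V:A\to\R$, and let $a$ minimize the pair $(V,r)$ lexicographically. Then $V$ does not satisfy $\gamma_a$, since the target of a true comparison would have a smaller pair.

Suppose that both theories are inconsistent. By Corollary \ref{c:single} and Lemma \ref{l:pump}, they have pumps $(A,\gamma,r)$ and $(B,\delta,r')$ of size one. For each $a\in A$ with $\gamma_a\notin\C$, choose $\sigma\in\M$ with $\gamma_a=[\sigma x\succsim\sigma y]$, and let $S$ be the finite set of maps chosen. For each $b\in B$ with $\delta_b\notin\C$, choose $\tau$ with $\delta_b=[\tau y\succ\tau x]$, and let $S'$ be the set of these maps. Both sets are nonempty, because $\C$ has no pump. For $\sigma\in S$ and $\tau\in S'$,
\[
\sigma x,\sigma y\in A,\qquad r(\sigma y)<r(\sigma x),\qquad\tau x,\tau y\in B .
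\]

Let $u$ represent a model of $\C$ on the finite set $\bigcup_{\tau\in S'}\tau A\cup\bigcup_{\sigma\in S}\sigma B$. Since $\C$ is closed under $\M$, each function $u\circ\tau$ satisfies every $\gamma_a$ that belongs to $\C$. Likewise, each $u\circ\sigma$ satisfies every $\delta_b$ that belongs to $\C$.

Choose $(\sigma,\tau)\in S\times S'$ to minimize $\big(u(\sigma\tau x),r(\sigma x)\big)$ lexicographically. By the observation, a minimizer of $(u\circ\sigma,r')$ on $B$ has the form $\tau'y$ with $\tau'\in S'$. Hence $u(\sigma\tau'y)\le u(\sigma\tau x)$. Again by the observation, a minimizer of $(u\circ\tau',r)$ on $A$ has the form $\sigma'x$ with $\sigma'\in S$. Since the maps commute, we obtain, in the lexicographic order,
\[
\big(u(\sigma'\tau'x),r(\sigma'x)\big)\ \le\ \big(u(\sigma\tau'y),r(\sigma y)\big)\ <\ \big(u(\sigma\tau x),r(\sigma x)\big).
\]
This contradicts the choice of $(\sigma,\tau)$.
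\end{proof}

\begin{proof}[Proof of Theorem A]
Consider the consistent single-headed theories that are closed under $\M$ and contain the given one. By compactness, the union of a chain of them is another. Zorn's lemma gives a maximal one, $\C$. By Lemma \ref{l:inter} and maximality, for each $x,y$ the theory $\C$ contains either all the axioms $[\omega x\succsim\omega y]$ or all the axioms $[\omega y\succ\omega x]$. Since $\M$ contains the identity, every model of $\C$ is invariant.
\end{proof}

\section*{Appendix 2: Omitted Proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Statements (ii) and (iii) are equivalent by Lemma \ref{l:pump}. Assume (i), and let $u$ represent a $\T$-completion on the alternatives that occur in a finite menu $A$. Then $V(m)=\sum_am(a)u(a)$ satisfies statement (iii) of Theorem \ref{t:alg}. So (ii) holds.

Suppose that (i) fails. By compactness, there is a finite nonempty $Y$ such that the axioms of $\T\cup p$ involving only $Y$ are inconsistent. We construct a pump on $A_Y$ for any such $Y$, which also proves the claim about $A_Y$. This menu contains the portfolio with $n$ units of each alternative. Every $m\in A_Y$ has $m(a)\ge1$ for all $a\in Y$, so every axiom involving only $Y$ is available at $m$.

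Fix $m\in A_Y$. List the values of $m$ in increasing order, and cut the list into blocks wherever two consecutive values differ by at least $2$. Let $\succsim_m$ be indifferent within blocks and prefer blocks with smaller values. Then
\begin{equation}\label{e:gap}
b\succ_ma\quad\text{implies}\quad m(a)\ge m(b)+2 .
\end{equation}
Let $\gamma_m$ be an axiom involving only $Y$ that $\succsim_m$ violates. Consider one of its comparisons, with head $a$ and target $b$. Then $b\succsim_ma$, and $b\succ_ma$ if the comparison is weak.

The outcome $m-a+b$ can leave $A_Y$ only if some set $S$ with $m(S)=|S|^2$ contains $a$ but not $b$. Put $j=|S|$. The constraints for $S\setminus\{c\}$ and $S\cup\{d\}$ give $m(c)\le2j-1$ for all $c\in S$ and $m(d)\ge2j+1$ for all $d\in Y\setminus S$. So a cut separates $S$ from its complement, and $a\succ_mb$, a contradiction. Hence $\gamma_m$ is confined to $A_Y$ at $m$. By (\ref{e:gap}), each weak outcome lowers $r(m)=\sum_am(a)^2$. So $(A_Y,\gamma,r)$ is a pump.

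For the last claim, let $|X|=n$. For each preference on $X$, take the axiom consisting of all the comparisons that are false under it. This axiom is violated by that preference and by no other. The resulting theory is inconsistent, while each proper part of it is consistent. A pump must therefore use every axiom, so its menu has at least $n!$ portfolios. If their size is $k$, then $n!\le\binom{k+n}{n}\le(k+n)^n/n!$. Thus $k+n\ge(n!)^{2/n}\ge n^2/e^2$.
\end{proof}

\begin{lemma}\label{l:min}
If $t:Y\to\R$ satisfies every single-headed axiom of $\T^*$ that involves only $Y$, then $t$ is the pointwise minimum of finitely many members of $\U(Y)$.
\end{lemma}

\begin{proof}
Fix $z\in Y$. The single-headed axiom
\[
\{[z\succ y]:t(y)\ge t(z)\}\cup\{[z\succsim y]:t(y)>t(z)\}
\]
fails under $t$, so some model of $\T$ violates it. In that model, $y\succsim z$ when $t(y)\ge t(z)$, and $y\succ z$ when $t(y)>t(z)$. Represent the model on $Y$ by a function $u^z$ as follows. The alternatives indifferent to $z$ get the value $t(z)$. The better ones get values above $\max t$. The worse ones get values below $t(z)$ but above every smaller value of $t$. Then $u^z\ge t$ and $u^z(z)=t(z)$, so $t=\min_zu^z$.
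\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Assume (i). By Lemma \ref{l:min}, a preference that satisfies the single-headed axioms of $\T^*$ agrees on each finite set with a model of $\T$. Since axioms are finite, it is a model of $\T$. This gives (ii). Corollary \ref{c:single} shows that (ii) implies (iii).

Assume (iii), let $u,v\in\U(Y)$, and let $p$ consist of the reflexive pairs and all the comparisons on $Y$ that are true under $\min(u,v)$. Given a finite $A\subseteq X$, extend $u$ and $v$ to members of $\U(Y\cup A)$. Their minimum satisfies each single-headed axiom of $\T^*$ that involves only $Y\cup A$. Indeed, if the minimum at the head is attained by $u$, say, then any comparison in the axiom that is true under $u$ is true under the minimum. Only single-headed axioms are available at portfolios of size one, so by Theorem \ref{t:alg} SP holds on $A$. By (iii), $p$ has a $\T$-completion, which means that $\min(u,v)\in\U(Y)$.
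\end{proof}

The next two proofs use two facts. Say that $w$ \emph{refines} $t$ if $t(x)>t(y)$ implies $w(x)>w(y)$.

\noindent (F1) \emph{A function $t$ lies in $K(Y)$ if and only if some $w\in\U(Y)$ refines it.} Any $w$ close enough to $t$ refines it. Conversely, if $w$ refines $t$, then $t+\varepsilon w$ represents the same ranking as $w$ for every $\varepsilon>0$.

\noindent (F2) \emph{A strict data set $P$ on $Y\times\N$ has a $\T^\infty$-completion if and only if there are $u_i\in\U(Y)$ such that $u_i(x)>u_j(y)$ for every $[(x,i)\succ(y,j)]\in P$.} For necessity, represent the completion on $Y\times I$, where $I$ is the set of contexts that occur in $P$. For sufficiency, extend the $u_i$ to the alternatives in any finite part of $\T^\infty$ and use compactness.

\begin{proof}[Proof of Theorem \ref{t:zeroone}]
Assume (i), and let $P$ be a strict data set on a finite set $Y\times I$ for which $1$-SP holds. Theorem \ref{t:alg} gives a function $t$ on $Y\times I$ that satisfies $P$ and, in each context, the single-headed axioms of $\T^*$ involving only $Y$. By Lemma \ref{l:min} and (i), each $t(\cdot,i)$ lies in $K(Y)$. Members of $\U(Y)$ close to these functions still satisfy $P$. So (ii) follows from (F2). Clearly (ii) implies (iii).

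Suppose that (i) fails. Since the minimum is continuous, there are $Y$ and $u,v\in\U(Y)$ with $t=\min(u,v)\notin K(Y)$. Let $E=\{(x,y):t(x)>t(y)\}$. By (F1), every model of $\T$ has $y\succsim x$ for some $(x,y)\in E$. Fix $k$, and put
\[
D=2k|Y|,\qquad g=k(4D+1)+1 .
\]
We construct a strict data set that has no completion and satisfies $k$-SP.

\emph{Step 1: the data.} Erd\H{o}s and Hajnal (1966) prove the following. For all $q\ge2$, $g$ and $c$, there is a finite $q$-uniform hypergraph with no cycle of length less than $g$, in which every coloring of the vertices with $c$ colors leaves some edge monochromatic. Here a cycle of length $\ell$ is a cycle of length $2\ell$ in the incidence graph. Take $q=g|E|$ and $c=|E|$, and use the vertices as contexts.

Split each edge into $|E|$ groups of $g$ vertices. Place a directed cycle on each group, and label these cycles with the distinct elements of $E$. Call the resulting directed graph $\Gamma$. Ignoring directions, $\Gamma$ has no cycle shorter than $g$. Indeed, a cycle whose arcs all come from one edge has length $g$. Any other cycle yields a closed walk without backtracking in the incidence graph, at most twice as long, and such a walk contains a cycle. Let $P$ contain $[(x,i)\succ(y,j)]$ for each arc $i\to j$ with label $(x,y)$.

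\emph{Step 2: there is no completion.} Given a completion, color each context $i$ by a pair $(x,y)\in E$ with $(y,i)\succsim(x,i)$. Some edge is monochromatic, with color $(x,y)$, say. Along its cycle labeled $(x,y)$, each arc $i\to j$ gives $(x,i)\succ(y,j)\succsim(x,j)$. This contradicts transitivity.

\emph{Step 3: a local solution.} Suppose that $(A,\gamma,r)$ is a pump of size $k$ for $\T^\infty\cup P$. Fix $m^0\in A$, and call the contexts of its $k$ objects \emph{sources}. Let $\Gamma'$ consist of the sources and all directed walks in $\Gamma$ of length at most $D$ that start at a source.

Ignoring directions, $\Gamma'$ is a forest. For distances along a shortest cycle of $\Gamma'$ are distances in $\Gamma'$, so at most $4D+1$ of its vertices lie within distance $D$ of any one source. Its length would be at most $k(4D+1)<g$.

Call a vertex a \emph{merge} if at least two arcs of $\Gamma'$ enter it. A forest has fewer arcs than vertices, and an arc enters every vertex that is not a source. Hence there are at most $k-1$ merges. Let $h(i)$ be the number of merges that can be reached from $i$ by a nonempty directed path in $\Gamma'$. For an arc $i\to j$ of $\Gamma'$ we have $h(i)\ge h(j)$, with strict inequality if $j$ is a merge. Put $h=0$ outside $\Gamma'$.

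If exactly one arc of $\Gamma'$ enters $j$, and its label is $(x,y)$, choose $w_j\in\{u,v\}$ with $w_j(y)=t(y)$. For every other context put $w_j=u$. Let $C$ exceed the difference between any two values taken by $u$ or $v$, and define
\[
f(z,i)=w_i(z)+C\,h(i)\qquad(z\in Y).
\]
Then $f$ takes at most $D$ values on $Y\times\N$. It also satisfies the comparison attached to each arc $i\to j$ of $\Gamma'$. If $j$ is a merge, this follows from the choice of $C$. Otherwise it follows from $w_j(y)=t(y)<t(x)\le w_i(x)$. Extend $f$ to the other alternatives that occur in $A$ so that it represents a model of $\T$ in each context. Then $f$ satisfies every $\gamma_m$ that belongs to $\T^\infty$.

\emph{Step 4: the objects cannot escape.} Start at $m^0$. At each portfolio $m$, choose a comparison in $\gamma_m$ that is true under $f$, and move one object from its head to its target. We claim that such a comparison always exists. So far, the $f$-value of each object has never risen, and it has fallen each time the object crossed an arc. An object that has crossed $\ell\geq1$ arcs has thus taken $\ell+1$ distinct values of $f$ on $Y\times\N$, so $\ell\le D-1$. Hence every arc leaving the current context of an object belongs to $\Gamma'$. So $f$ satisfies $\gamma_m$ also when $\gamma_m\in P$, which proves the claim.

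Each move lowers the pair $\big(\sum_am(a)f(a),\,r(m)\big)$ lexicographically and stays in $A$. This is impossible, since $A$ is finite. So $k$-SP holds. As $k$ was arbitrary, (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:np}]
Let $\T$ be nearly min-stable. The first paragraph of the preceding proof shows that a strict data set $P$ on $Y\times I$ has a completion exactly when some function on $Y\times I$ satisfies $P$ and, in each context, the single-headed axioms of $\T^*$ involving only $Y$. These axioms form a fixed finite list, so Algorithm I decides the question in polynomial time. If the reverse of $\T$ is nearly min-stable, reverse the data and argue in the same way.

Now suppose that neither is nearly min-stable. Members of $\U(Y)$ extend to larger finite sets, so failures of closure persist when $Y$ grows. Thus there is a $Y$ for which $K(Y)$ is closed under neither minima nor maxima. By (F2), $\textsc{Test}(Y)$ is in NP. Define a relation on $\Q$ by
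\[
\rho=\{(l,h)\in\Q^Y\times\Q^Y:\ \text{some }w\in\U(Y)\text{ has }l(y)<w(y)<h(y)\text{ for all }y\}.
\]
Membership in $\rho$ depends only on the order of the coordinates. The problem of satisfying a finite conjunction of constraints of the types $<$ and $\rho$ over $\Q$ reduces to $\textsc{Test}(Y)$, as follows. Represent each variable by one alternative in a context of its own, and each constraint $<$ by a strict comparison. For each constraint $\rho(l,h)$, take a new context $j$ and the data $h(y)\succ(y,j)\succ l(y)$, $y\in Y$. The reduction is correct by (F2).

We use the main theorem of Bodirsky and K\'ara (2010). For finitely many relations on $\Q$ that depend only on the order of their coordinates, the satisfaction problem is NP-complete unless all the relations are preserved, coordinatewise, by one of nine operations. These are a constant, the binary operations $\min$, $\mathrm{mi}$, $\mathrm{mx}$ and $\mathrm{ll}$, and the duals $(a,b)\mapsto-f(-a,-b)$ of these four. We need only the following parts of their definitions.
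\begin{itemize}
\item For $f\in\{\min,\mathrm{mi},\mathrm{mx}\}$, $\min(a,b)<\min(a',b')$ implies $f(a,b)<f(a',b')$.
\item We have $\mathrm{ll}(a,b)<\mathrm{ll}(a',b')$ if $a<0<a'$, and also if $a,a'>0$ and $b<b'$.
\end{itemize}

A constant does not preserve $<$. We show that none of the four binary operations preserves $\rho$. The same argument with maxima excludes their duals.

Choose $u,v\in\U(Y)$ with $t=\min(u,v)\notin K(Y)$. After a common increasing transformation, both are integer-valued. Suppose that $f$ preserves $\rho$. For any rational-valued $a,b\in\U(Y)$, the tuples $(a-\frac14,a+\frac14)$ and $(b-\frac14,b+\frac14)$ lie in $\rho$. So some $w\in\U(Y)$ satisfies, coordinatewise,
\begin{equation}\label{e:poly}
f\big(a-\tfrac14,\,b-\tfrac14\big)<w<f\big(a+\tfrac14,\,b+\tfrac14\big).
\end{equation}
If $f\in\{\min,\mathrm{mi},\mathrm{mx}\}$, take $(a,b)=(u,v)$. Then $w$ refines $t$, contrary to (F1).

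If $f=\mathrm{ll}$, we show by induction on $|Y'|$ that, for each $Y'\subseteq Y$, some member of $\U(Y)$ refines $t$ on $Y'$. This is trivial for $Y'=\emptyset$. Otherwise let $\theta=\min_{Y'}t$. Exchanging $u$ and $v$ if necessary, we may assume that $L=\{y\in Y':u(y)=\theta\}$ is nonempty. Let $b\in\U(Y)$ be integer-valued and refine $t$ on $Y'\setminus L$, and let $a=u-\theta-\frac12$. Then $a=-\frac12$ on $L$ and $a\ge\frac12$ on $Y'\setminus L$. So the function $w$ in (\ref{e:poly}) ranks $L$ below $Y'\setminus L$ and refines $b$ on $Y'\setminus L$. Since $t=\theta$ on $L$, it refines $t$ on $Y'$. The case $Y'=Y$ again contradicts (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:util}]
A function $u$ as in the statement represents an invariant convex completion. The bound on $|u(x)-u(y)|$ holds because $\nu_tx\,R\,y$ implies $u(x)+t\ge u(y)$.

Conversely, let $\succsim$ be an invariant convex completion, and fix $x^0\in X$. For $c\in\R$, say that $x$ is \emph{above} $c$ if $\nu_sx\succsim\nu_{s+c}x^0$ for some $s\ge\max(0,-c)$. By invariance, the choice of $s$ is immaterial. By (a), if $x$ is above $c$, it is above every smaller number. By (a) and (b), the set of such $c$ is nonempty and bounded above. Let $u(x)$ be its supremum. The definition gives $u(x^0)=0$ and $u(\nu_tx)=u(x)+t$, and $x\succsim y$ implies $u(x)\ge u(y)$. Hence $u$ is quasi-concave and agrees with $R$. By (c), it agrees with $P$.

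Let $\omega\in\M$ and $c<u(x)$. Apply $\omega$ to $\nu_sx\succsim\nu_{s+c}x^0$ and use commutativity. This gives $u(\omega x)\ge u(\omega x^0)+c$. For $c>u(x)$ the reverse inequality follows in the same way. So $u(\omega x)=u(x)+\chi(\omega)$ with $\chi(\omega)=u(\omega x^0)$.
\end{proof}

\begin{lemma}\label{l:ascend}
Algorithm II accepts if and only if all observations are supported at some grid vector. In that case the data are rationalized by $\min_t\phi_{v_t}$ for some $v_1,\dots,v_T$.
\end{lemma}

\begin{proof}
If the algorithm accepts, its final vector is such a vector. Conversely, let all observations be supported at $c^*$. If $c\le c^*$ and $c_t=c^*_t$, then the function that supports $t$ at $c^*$ also supports it at $c$. So the algorithm maintains $c\le c^*$ and cannot reject. If $v_t$ supports $t$ at $c^*$, then $U=\min_t\phi_{v_t}$ satisfies $U(F^t)\ge c^*_t>U(G^t)$.
\end{proof}

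\begin{proof}[Proof of Theorem \ref{t:ceu}]
By Lemma \ref{l:ascend}, (ii) implies (iii), which implies (i). Assume (i), and put $c_t=U(F^t)$. These numbers lie between the smallest and the largest prize. Since $U(G^t)<c_t$, some $v\in\mathcal W$ has $E_{G^t}v<v(c_t)$, and it also has $E_{F^i}v\ge v(c_i)$ for all $i$. After changing $v$ outside the range of the prizes, we may take it to be onto $\R$. There is an increasing homeomorphism $\psi$ of $\R$ that fixes every prize and sends every $c_i$ to the grid. Then $v\circ\psi^{-1}$ supports $t$ at $(\psi(c_i))_i$, so (ii) holds. The grid has polynomial size, so the algorithm solves polynomially many linear programs of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cara}]
Statements (i) and (ii) are equivalent by Theorem \ref{t:inv}, and (iii) implies (iv) by Lemma \ref{l:ascend}. Each $s_v$ is quasi-concave, is strictly increasing in stochastic dominance, and satisfies $s_v(F+c)=s_v(F)+c$. A finite minimum inherits these properties, so (iv) implies (i). It remains to derive (iii) from (i).

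Let $\succsim$ be a convex CARA completion. For each $i$, let $n_i$ be the largest integer with $F^i-n_i\succsim F^1$, so that $F^1+1\succ F^i-n_i$. Choose $f_i\in\{0,\frac1T,\dots,\frac{T-1}T\}$ to represent $\succsim$ on the $T$ lotteries $F^i-n_i$, and put $c_i=n_i+f_i$. Then, for every integer $j$,
\begin{equation}\label{e:cara}
F^i+j\succsim F^t\quad\Longleftrightarrow\quad c_i+j\ge c_t .
\end{equation}
Indeed, both sides hold if $n_i+j>n_t$, both fail if $n_i+j<n_t$, and they agree by the choice of the $f_i$ if $n_i+j=n_t$. Since $F^i+W\succsim F^t$, the $c_i$ differ by at most $W$. Subtracting the smallest from all of them puts them on the grid and preserves (\ref{e:cara}).

Fix $t$. We claim that $G^t-c_t$ weakly dominates no mixture $\sum_i\alpha_i(F^i-c_i)$. Otherwise $G^t$ dominates $\sum_i\alpha_i(F^i+c_t-c_i)$. Rounding every prize up to an integer preserves dominance and leaves $G^t$ unchanged. So $G^t$ dominates $\sum_i\alpha_i(F^i+\lceil c_t-c_i\rceil)$. By (\ref{e:cara}) and convexity, this mixture is weakly preferred to $F^t$, which contradicts $F^t\succ G^t$.

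Let $z_0<\dots<z_q$ be the prizes of $G^t-c_t$ and of the lotteries $F^i-c_i$. Let $\pi(F)\in\R^q$ list the probabilities that $F$ pays at least $z_1,\dots,z_q$. By the claim, the convex hull of the points $\pi(F^i-c_i)$ is disjoint from the closed set $\pi(G^t-c_t)-\R^q_+$. Strict separation gives $\lambda\ge0$ with
\[
\lambda\cdot\pi(G^t-c_t)<\beta:=\min_i\lambda\cdot\pi(F^i-c_i),
\]
and after a small perturbation every coordinate of $\lambda$ is positive. Take $v$ with $v(z_0)=-\beta$ and $v(z_j)-v(z_{j-1})=\lambda_j$. Then $E_{F^i-c_i}v\ge0>E_{G^t-c_t}v$ for all $i$, so $t$ is supported at $c$. Lemma \ref{l:ascend} gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:betw}]
Given a finite set and a list of triples $(a,b,c)$ of distinct elements, it is NP-complete to decide whether some linear order puts each $b$ between its $a$ and $c$ (Opatrny, 1979). Use the elements as prizes. For each triple, add four new prizes $a^+,c^+,a^-,c^-$ and the comparisons
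\begin{gather*}
a^+\succ a,\qquad c^+\succ c,\qquad b\succ\tfrac12a^++\tfrac12c^+,\\
a\succ a^-,\qquad c\succ c^-,\qquad\tfrac12a^-+\tfrac12c^-\succ b .
\end{gather*}
Under betweenness, the first line makes $b$ strictly better than $a$ or $c$, and the second makes it strictly worse than $a$ or $c$. So a completion in the class, with its ties broken arbitrarily, gives the required order.

Conversely, represent such an order by distinct integers $v(\cdot)$. Give $a^\pm$ and $c^\pm$ the values $v(a)\pm\frac13$ and $v(c)\pm\frac13$. In each triple, put a large weight on the worse of $a^+,c^+$ and on the better of $a^-,c^-$. Give every other prize the weight $1$. As the large weight grows, the values of the two mixtures tend to $\min(v(a),v(c))+\frac13$ and $\max(v(a),v(c))-\frac13$. The first limit is below $v(b)$ and the second is above it. So a weighted utility rationalizes the data.
\end{proof}

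\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Akian, M., A. B\'ereau and S. Gaubert (2023). The Nullstellensatz and Positivstellensatz for sparse tropical polynomial systems. arXiv:2312.05859.

Bodirsky, M., H. Chen and M. Wrona (2014). Tractability of quantified temporal constraints to the max. \emph{International Journal of Algebra and Computation} 24.

Bodirsky, M. and J. K\'ara (2010). The complexity of temporal constraint satisfaction problems. \emph{Journal of the ACM} 57(2).

Caradonna, P. and C. P. Chambers (2024). Revealed invariant preference. arXiv:2408.04573.

Cerreia-Vioglio, S., D. Dillenberger and P. Ortoleva (2015). Cautious expected utility and the certainty effect. \emph{Econometrica} 83.

Chambers, C. P., F. Echenique and K. Saito (2016). Testing theories of financial decision making. \emph{Proceedings of the National Academy of Sciences} 113.

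Chambers, C. P., F. Echenique and E. Shmaya (2014). The axiomatic structure of empirical content. \emph{American Economic Review} 104.

Chambers, C. P., F. Echenique and E. Shmaya (2017). General revealed preference theory. \emph{Theoretical Economics} 12.

Chatterjee, K., L. Doyen, T. A. Henzinger and J.-F. Raskin (2010). Generalized mean-payoff and energy games. \emph{Proceedings of FSTTCS}.

Chew, S. H. (1983). A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox. \emph{Econometrica} 51.

Coquand, T., H. Lombardi and S. Neuwirth (2019). Lattice-ordered groups generated by an ordered group and regular systems of ideals. \emph{Rocky Mountain Journal of Mathematics} 49.

de Clippel, G. and K. Rozen (2021). Bounded rationality and limited data sets. \emph{Theoretical Economics} 16.

Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom. \emph{Journal of Economic Theory} 40.

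Demuynck, T. (2009). A general extension result with applications to convexity, homotheticity and monotonicity. \emph{Mathematical Social Sciences} 57.

Echenique, F., S. Lee and M. Shum (2011). The money pump as a measure of revealed preference violations. \emph{Journal of Political Economy} 119.

Erd\H{o}s, P. and A. Hajnal (1966). On chromatic number of graphs and set-systems. \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 17.

Feder, T. and M. Y. Vardi (1998). The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM Journal on Computing} 28.

Grigoriev, D. and V. V. Podolskii (2018). Tropical effective primary and dual Nullstellens\"atze. \emph{Discrete and Computational Geometry} 59.

Jeavons, P. G. and M. C. Cooper (1995). Tractable constraints on ordered domains. \emph{Artificial Intelligence} 79.

Jurdzi\'nski, M., R. Lazi\'c and S. Schmitz (2015). Fixed-dimensional energy games are in pseudo-polynomial time. \emph{Proceedings of ICALP}.

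Mu, X., L. Pomatto, P. Strack and O. Tamuz (2024). Monotone additive statistics. \emph{Econometrica} 92.

Opatrny, J. (1979). Total ordering problem. \emph{SIAM Journal on Computing} 8.

Polisson, M., J. K.-H. Quah and L. Renou (2020). Revealed preferences over risk and uncertainty. \emph{American Economic Review} 110.

Quah, J. K.-H. and R. Tang (2026). Revealed convex preference. arXiv:2610.34771.

Richter, M. K. (1966). Revealed preference theory. \emph{Econometrica} 34.

Scapparone, P. (1999). Existence of a convex extension of a preference relation. \emph{Decisions in Economics and Finance} 22.

Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1.

Suzumura, K. (1976). Remarks on the theory of collective choice. \emph{Economica} 43.

\endgroup
\end{document}
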